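\documentclass[11pt, a4paper]{amsart}

\usepackage{a4wide}
\usepackage{amsmath, amsfonts, amsthm, amssymb, enumitem, mathrsfs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\aA}{\mathbf{A}}
\newcommand{\cC}{\mathscr{C}}
\newcommand{\Z}{\mathbb{Z}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\title{Loop and pseudo-loop conditions without clique reduction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gillibert, Jonu\v{s}as, and Pinsker gave short proofs that every non-trivial idempotent algebra satisfies a fixed loop condition of width~3, and that every closed oligomorphic core clone with non-trivial identities of height~1 satisfies a fixed pseudo-loop condition of width~2. In both cases they first derive a condition in many variables, and then reduce the number of variables to four.

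We prove both theorems directly, with less work and stronger conclusions. For idempotent algebras, one explicit substitution into a star power of a Taylor term yields Ol\v{s}\'{a}k's 6-ary term. For oligomorphic cores, one primitive positive definition disposes of the arguments of a pseudo-Taylor term one at a time and yields the pseudo-Siggers identity. The second proof uses its hypothesis only locally, so it also gives the theorem of Barto and Pinsker that local non-trivial identities of height~1 suffice.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Loop conditions of finite width}
A set of identities is \emph{non-trivial} if it cannot be satisfied by projections on a two-element set. For several large classes of algebras, any non-trivial set of identities entails one particular such set. The first example is due to Siggers~\cite{Siggers}: a finite idempotent algebra with non-trivial identities has a term $s$ with
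\begin{equation}\label{eq:siggers}
s(x,y,x,z,y,z)\approx s(y,x,z,x,z,y)\;.
\end{equation}
Ol\v{s}\'{a}k~\cite{olsak-idempotent} showed that finiteness can be dropped if~\eqref{eq:siggers} is replaced by
\begin{equation}\label{eq:olsak}
o(x,y,y,y,x,x)\approx o(y,x,y,x,y,x)\approx o(y,y,x,x,x,y)\;.
\end{equation}
Both are \emph{loop conditions} in the sense of Gillibert, Jonu\v{s}as, and Pinsker~\cite{GJP}, that is, they have the form
\[
f(x_{1,1},\ldots,x_{1,n})\approx\cdots\approx f(x_{m,1},\ldots,x_{m,n})\;.
\]
The number $m$ is the \emph{width}, and the condition is non-trivial precisely when none of its columns $(x_{1,j},\ldots,x_{m,j})$ is constant. The condition whose columns are all the non-constant $m$-tuples over $k$ variables is denoted $L^m_k$. Thus~\eqref{eq:siggers} is $L^2_3$ and~\eqref{eq:olsak} is $L^3_2$. Adding dummy arguments shows that $L^m_k$ implies $L^m_{k+1}$.

The proof in~\cite{olsak-idempotent} consists of a loop lemma based on absorption, a double loop lemma, and a further computation leading to~\eqref{eq:olsak}. The shorter proof in~\cite{GJP} derives $L^3_{2n}$ from an $n$-ary Taylor term and descends to $L^3_4$ by a \emph{clique reduction}, a construction on relations which removes one variable at a time. A third proof of the existence of a weakest condition rests on Ol\v{s}\'{a}k's local loop lemma~\cite{olsak-local}.

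\subsection{Pseudo-loop conditions}
For polymorphism clones of $\omega$-categorical structures, one allows a unary function symbol in front of each occurrence of $f$. This turns $L^m_k$ into the \emph{pseudo-loop condition} $pL^m_k$. In particular, $pL^2_3$ is the \emph{pseudo-Siggers identity}
\begin{equation}\label{eq:psiggers}
u\circ s(x,y,x,z,y,z)\approx v\circ s(y,x,z,x,z,y)\;.
\end{equation}
By the work of Barto and Pinsker~\cite{Topo}, together with~\cite{wonderland}, a closed oligomorphic core clone satisfies~\eqref{eq:psiggers} if it satisfies non-trivial identities of height~1 on every finite set. Their argument extends Bulatov's proof~\cite{Bulatov} of the Hell--Ne\v{s}et\v{r}il theorem~\cite{HN}, and requires an analysis of chains of diamonds and of powers of the triangle; see~\cite{BBKMP} for generalisations. The more elementary proof in~\cite{GJP} assumes that the identities hold globally. It derives $pL^2_{2n}$ from an $n$-ary pseudo-Taylor term and descends to $pL^2_4$ by another clique reduction. An equally simple treatment of the local hypothesis is proposed there as future work.

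\subsection{The results and their proofs}
We prove the two main theorems of~\cite{GJP} in the following stronger forms.
\begin{enumerate}[label=(\Roman*)]
\item Every idempotent algebra with non-trivial identities satisfies $L^3_2$, and hence $L^3_4$ (Theorem~\ref{thm:olsak}; cf.~\cite[Theorem~3.8]{GJP}).
\item Every closed oligomorphic core clone which has a pseudo-Taylor term or non-trivial identities of height~1, even just locally, satisfies $pL^2_3$, and hence $pL^2_4$ (Theorem~\ref{thm:pseudo}; cf.~\cite[Theorems~4.7, 4.9, and~5.1]{GJP}).
\end{enumerate}
These statements are known from~\cite{olsak-idempotent} and~\cite{Topo}; our contribution is their proofs. Neither proof passes through a large clique, so there is no clique to reduce. The only substantial result we cite in them is Taylor's classical theorem, which is also the starting point of the earlier proofs of~(I).

For~(I) we write the term down. The arguments of a star power of a Taylor term are indexed by words, and we colour the words with two colours so that three consecutive shifts never agree. The closest earlier work is~\cite{olsak-local}, from which we take the ideas of comparing a substitution with its shift, restarting at local maxima, and treating constant blocks separately. Breaking symmetry by bounded windows in this way is also familiar from~\cite{CV}. The new point is to compare \emph{three} shifts. This makes two colours sufficient, removes the analysis of periodic words in~\cite{olsak-local}, and gives~\eqref{eq:olsak} at once.

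For~(II) we consider a graph with a triangle and no pseudo-loop on a minimal subuniverse. This kind of minimality, and its application to the neighbourhood of an orbit, come from~\cite{Topo,GJP}; in~\cite{GJP} the finite version of the argument is credited to Ol\v{s}\'{a}k. The new point is to keep the subuniverse and the triangle fixed and to change the graph, so that each pseudo-Taylor identity makes one more argument of the term irrelevant for adjacency. The tool for this is the textbook gadget expressing ``not all equal'' by 3-colouring. The three steps surrounding this argument (star composition, passing from pseudo-loops to identities, and compactness) are standard, and we include their proofs.

\section{Preliminaries}

We write $[n]:=\{1,\ldots,n\}$. Operations act on tuples componentwise.

\subsection{Function clones}
A \emph{function clone} $\cC$ is a set of finitary operations on a set $C$ which contains the projections and is closed under composition. It is \emph{closed} if it is closed under pointwise limits. For $f$ of arity $n$ and $g$ of arity $m$, we put
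\[
f\star g\,(x_{1,1},\ldots,x_{n,m}):=f(g(x_{1,1},\ldots,x_{1,m}),\ldots,g(x_{n,1},\ldots,x_{n,m}))\;.
\]
If $f_k$ has arity $n_k$, then the arguments of $f_1\star\cdots\star f_m$ are indexed by $[n_1]\times\cdots\times[n_m]$, with the first index belonging to the outermost operation.

A relation on $C^N$ is \emph{invariant} if all operations of $\cC$ preserve it, and an invariant subset of $C^N$ is a \emph{subuniverse}. Relations defined from invariant ones by conjunction and existential quantification (\emph{pp-definitions}) are invariant.

\subsection{Identities}
A clone \emph{satisfies} a set of identities \emph{on} $F\subseteq C$ if the function symbols can be interpreted in the clone so that the identities hold for all values of the variables in $F$. For $F=C$ we omit ``on $F$''. For an algebra, these notions refer to its clone of term operations. An identity has \emph{height~1} (is \emph{h1}) if each side is one function symbol applied to variables.

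An operation $t$ is \emph{idempotent} if $t(x,\ldots,x)\approx x$. An $n$-ary operation $t$ is \emph{Taylor} if there are tuples $p_i,q_i\in\{0,1\}^n$, for $i\in[n]$, such that
\begin{equation}\label{eq:taylor}
p_{i,i}=0,\qquad q_{i,i}=1,\qquad t(x_{p_{i,1}},\ldots,x_{p_{i,n}})\approx t(x_{q_{i,1}},\ldots,x_{q_{i,n}})\;.
\end{equation}
Taylor's theorem~\cite[Corollary~5.3]{Taylor} states that an algebra whose operations are idempotent and which satisfies a non-trivial set of identities has a Taylor term operation.

We call $t\in\cC$ \emph{pseudo-Taylor on $F$} if there are such tuples $p_i,q_i$ and unary $u_i,v_i\in\cC$ with
\begin{equation}\label{eq:ptaylor}
u_i\circ t(x_{p_{i,1}},\ldots,x_{p_{i,n}})= v_i\circ t(x_{q_{i,1}},\ldots,x_{q_{i,n}})\qquad\text{for all } i\in[n] \text{ and } x_0,x_1\in F\;.
\end{equation}
The clone is \emph{locally pseudo-Taylor} if it contains such an operation for every finite $F\subseteq C$. The arity and the identities may depend on $F$.

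\subsection{Oligomorphic cores}
Let $\Gr(\cC)$ be the group of invertible unary operations of $\cC$. By \emph{orbits} we mean orbits of this group on finite tuples, and $a\sim b$ means that $a$ and $b$ lie in the same orbit. The clone is \emph{oligomorphic} if each $C^N$ has finitely many orbits. As in~\cite{Topo}, on whose compactness lemma~\cite{GJP} relies, the domain of an oligomorphic clone is understood to be at most countable; this matters only for Lemma~\ref{lem:compact}. The clone is a \emph{core} if $u(a)\sim a$ for every unary $u\in\cC$ and every finite tuple $a$.

Every subuniverse is a union of orbits, so for an oligomorphic clone each $C^N$ has finitely many subuniverses. In a core, \emph{every orbit is a subuniverse}: for $f\in\cC$ and $\alpha_1,\ldots,\alpha_n\in\Gr(\cC)$, the tuple $f(\alpha_1(a),\ldots,\alpha_n(a))$ is the image of $a$ under a unary operation of $\cC$.

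\subsection{Triangles and pseudo-loops}
Let $R$ be a binary relation on $C^N$. A \emph{triangle} of $R$ is a triple $(e_0,e_1,e_2)$ such that $R(e_r,e_{r'})$ whenever $r\neq r'$. A \emph{pseudo-loop} of $R$ is a pair $(a,b)\in R$ with $a\sim b$.

\section{An explicit Ol\v{s}\'{a}k term}

Let $p_i,q_i\in\{0,1\}^n$ be tuples with $p_{i,i}=0$ and $q_{i,i}=1$ for all $i\in[n]$. Let $W$ be the set of infinite words $w=w_1w_2\ldots$ over $[n]$, and let $\sigma w:=w_2w_3\ldots$ be the shift of $w$. A function on $W$ has \emph{finite depth} if, for some $N$, it depends only on the first $N$ letters.

Let $\ell(w)\in\{1,2,\ldots,\infty\}$ be the length of the initial block of equal letters of $w$. We call $w$ a \emph{peak} if $w_1<w_2>w_3$, and \emph{ordinary} if $\ell(w)=1$ and $w$ is not a peak. Define $X,Y\colon W\to\{0,1\}$ by
\[
X(w):=\begin{cases}
1-X(\sigma w) & \text{if $w$ is ordinary,}\\
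0 & \text{if $w$ is a peak or $\ell(w)=3$,}\\
1 & \text{if $\ell(w)=2$,}\\
p_{w_1,w_5} & \text{if $\ell(w)\geq 4$;}
\end{cases}
\qquad
Y(w):=\begin{cases}
X(w) & \text{if $\ell(w)\leq 3$,}\\
q_{w_1,w_5} & \text{if $\ell(w)\geq 4$.}
\end{cases}
\]

\begin{lem}\label{lem:colouring}
The functions $X$ and $Y$ are well defined and have finite depth. For every $w\in W$, the triple $\tau(w):=(Y(w),X(\sigma w),X(\sigma^2w))$ is not constant.
\end{lem}
\begin{proof}
If $w,\sigma w,\ldots,\sigma^{k-1}w$ are all ordinary, then $w_1,\ldots,w_{k+1}$ has no equal neighbours and no interior local maximum. It is therefore a strictly decreasing sequence followed by a strictly increasing one, and $k\leq 2n-2$. Hence the recursion stops, and $X$ and $Y$ depend only on the first $2n+3$ letters.

If $w$ is ordinary, then the first two entries of $\tau(w)$ differ. If $\sigma w$ is ordinary, which is the case whenever $w$ is a peak, then the last two differ. In all remaining cases $\ell(w)\geq 2$, so $\ell(\sigma w)=\ell(w)-1$, and if $\ell(w)=2$, then $\sigma w$ is a peak. Using $p_{i,i}=0$ and $q_{i,i}=1$, we read off
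\[
\begin{array}{c|ccccc}
\ell(w) & 2 & 3 & 4 & 5 & \geq 6\\ \hline
\tau(w) & (1,0,*) & (0,1,*) & (*,0,1) & (1,*,0) & (1,0,*)
\end{array}
\]
where $*$ marks an entry whose value does not matter.
\end{proof}

\begin{thm}\label{thm:olsak}
Every idempotent algebra $\aA$ which satisfies a non-trivial set of identities satisfies Ol\v{s}\'{a}k's identities $L^3_2$, and hence $L^3_4$.
\end{thm}
\begin{proof}
Let $t$ be a Taylor term operation of $\aA$, with $p_i,q_i$ as in~\eqref{eq:taylor}. For $f\colon W\to A$ of finite depth, we define $\val(f)\in A$ by recursion on the depth: $\val(f):=a$ if $f$ is constant with value $a$, and
\[
\val(f):=t(\val(f_1),\ldots,\val(f_n))\;,\qquad\text{where } f_i(w):=f(iw)\;.
\]
The two clauses agree on constant functions because $t$ is idempotent. Thus $\val(f)$ is the result of substituting $f$ into $t\star\cdots\star t$, for any sufficiently large number of factors. Since $(f\circ\sigma)_i=f$ for all $i$, idempotency also gives
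\begin{equation}\label{eq:shift}
\val(f\circ\sigma)=\val(f)\;.
\end{equation}

Let $a_0,a_1\in A$, and put $f(w):=a_{X(w)}$ and $g(w):=a_{Y(w)}$. These functions agree except on words beginning with $iiii$ for some $i\in[n]$. At the node $iiii$, the recursion for $f$ returns $t(a_{p_{i,1}},\ldots,a_{p_{i,n}})$, and that for $g$ returns $t(a_{q_{i,1}},\ldots,a_{q_{i,n}})$. These are equal by~\eqref{eq:taylor}, so $\val(g)=\val(f)$. With~\eqref{eq:shift} we get
\begin{equation}\label{eq:three}
\val(g)=\val(f\circ\sigma)=\val(f\circ\sigma^2)\;.
\end{equation}

Now take a variable $z_c$ for each of the six non-constant triples $c\in\{0,1\}^3$. By Lemma~\ref{lem:colouring},
\[
o((z_c)_c):=\val\big(w\mapsto z_{\tau(w)}\big)
\]
defines a 6-ary term operation of $\aA$. The substitutions $z_c:=a_{c_1}$, $z_c:=a_{c_2}$, and $z_c:=a_{c_3}$ turn it into the three members of~\eqref{eq:three}. Hence $o$ satisfies $L^3_2$.
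\end{proof}

\section{The pseudo-Siggers identity}

The following lemma is the heart of the second proof.

\begin{lem}\label{lem:pseudoloop}
Let $\cC$ be a locally pseudo-Taylor oligomorphic core clone, and let $N\geq 1$. Every invariant binary relation on $C^N$ which has a triangle has a pseudo-loop.
\end{lem}
\begin{proof}
Call an invariant binary relation on $C^N$ \emph{bad} if it has a triangle but no pseudo-loop. Suppose that one exists, and choose a minimal subuniverse $S\subseteq C^N$ such that $S^2$ contains a bad relation. Then:
\begin{equation}\label{eq:min}
\text{if $R\subseteq S^2$ is bad and a subuniverse $U\subseteq S$ contains a triangle of $R$, then $U=S$,}
\end{equation}
since $R\cap U^2$ is bad as well.

Fix a bad $R_0\subseteq S^2$ with a triangle $(e_0,e_1,e_2)$, indexed by $\Z_3$. Let $t\in\cC$ be $n$-ary and pseudo-Taylor on the set of entries of $e_0,e_1,e_2$. For $z\in\Z_3^n$, write $t[z]:=t(e_{z_1},\ldots,e_{z_n})\in S$, and let $z+r$ be the result of adding $r\in\Z_3$ to every entry of $z$. Applying~\eqref{eq:ptaylor} componentwise to $x_0=e_r$ and $x_1=e_{r+1}$, and using that $\cC$ is a core, we obtain
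\begin{equation}\label{eq:two}
t[p_i+r]\sim t[q_i+r]\qquad\text{for all } i\in[n] \text{ and } r\in\Z_3\;.
\end{equation}

For $i=0,\ldots,n$, we construct an invariant relation $R_i\subseteq S^2$ without pseudo-loops such that
\begin{equation}\label{eq:edges}
R_i(t[z],t[z'])\qquad\text{whenever } z_j\neq z'_j \text{ for all } j>i\;.
\end{equation}
For $i=n$ this is a contradiction, since we can take $z=z'$. For $i=0$ it holds because $t$ preserves $R_0$. So let $i\geq 1$ and $R:=R_{i-1}$. Every triple $(t[z],t[z+1],t[z+2])$ is a triangle of $R$; in particular, $R$ is bad. Define
\begin{align*}
H(a,b,c)\;&:\Leftrightarrow\; R \text{ has a triangle } (a',b',c') \text{ with } R(a,a'),\ R(b,b'),\ R(c,c')\;,\\
R_i(a,b)\;&:\Leftrightarrow\; \text{for each } r\in\Z_3 \text{ there is } c\sim t[p_i+r] \text{ with } H(a,b,c)\;.
\end{align*}
These are pp-definitions from $R$ and three orbits, so $H\subseteq S^3$ and $R_i\subseteq S^2$ are invariant.

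\smallskip
\emph{The relation $R_i$ satisfies~\eqref{eq:edges}.} Let $z_j\neq z_j'$ for all $j>i$, and let $r\in\Z_3$. The tuples $p_i+r$ and $q_i+r$ differ in position $i$, so one of them, say $z''$, has $z''_i\neq z_i$. Then $(z_j,z_j',z_j'')$ is non-constant for every $j\geq i$. For every non-constant triple over $\Z_3$, some enumeration of $\Z_3$ differs from it in all three places: up to symmetry, take $(1,2,0)$ for both $(0,1,2)$ and $(0,0,1)$. Choose such an enumeration $(y_j,y_j',y_j'')$ for each $j\geq i$, and choose $y_j,y_j',y_j''$ arbitrarily for $j<i$. By~\eqref{eq:edges} for $R$, the triple $(t[y],t[y'],t[y''])$ is a triangle of $R$ witnessing $H(t[z],t[z'],t[z''])$. Since $t[z'']\sim t[p_i+r]$ by~\eqref{eq:two}, and $r$ was arbitrary, $R_i(t[z],t[z'])$ holds.

\smallskip
\emph{The relation $R_i$ has no pseudo-loop.} Suppose that it has one inside the orbit $O\subseteq S$. Then the subuniverse
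\[
U:=\{c\in S\;|\;\exists a,b\in O\;\; H(a,b,c)\}
\]
meets the orbit of each $t[p_i+r]$, and so it contains the triangle $(t[p_i],t[p_i+1],t[p_i+2])$ of $R$. By~\eqref{eq:min} we have $U=S\supseteq O$, and hence $H(a,b,c)$ holds for some $a,b,c\in O$. By the definition of $H$, the subuniverse
\[
O^+:=\{d\in S\;|\;\exists a\in O\;\; R(a,d)\}
\]
then contains a triangle of $R$. Using~\eqref{eq:min} again, we get $O^+=S\supseteq O$. Thus $R$ has a pseudo-loop, a contradiction.
\end{proof}

The next two lemmas are routine. The first is Taylor's star composition, carried out in a core as in~\cite{GJP}, and the second is the compactness argument of~\cite[Lemma~4.2]{Topo}.

\begin{lem}\label{lem:h1}
If a core clone $\cC$ satisfies a non-trivial set of h1 identities on a finite set $F\subseteq C$, then it contains an operation which is pseudo-Taylor on $F$.
\end{lem}
\begin{proof}
By propositional compactness, we may assume that the set of identities is finite. Let $f_1,\ldots,f_m\in\cC$, of arities $n_1,\ldots,n_m$, satisfy it on $F$. As $\cC$ is a core, there are $\alpha_k\in\Gr(\cC)$ such that $\alpha_k\circ f_k(a,\ldots,a)=a$ for all $a\in F$. Put $t:=(\alpha_1\circ f_1)\star\cdots\star(\alpha_m\circ f_m)$, with arguments indexed by $I:=[n_1]\times\cdots\times[n_m]$. For each $k$ there is a unary $d_k\in\cC$ with
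\begin{equation}\label{eq:layer}
t((a_{j_k})_{j\in I})=d_k\circ f_k(a_1,\ldots,a_{n_k})\qquad\text{for all } a_1,\ldots,a_{n_k}\in F\;.
\end{equation}
Indeed, the layers inside the $k$-th one receive constant tuples over $F$ and change nothing, while those outside it receive constant tuples and act as unary operations.

Let $i\in I$. Interpreting each $f_k$ as the $i_k$-th projection violates one of the identities, say $f_k(y_1,\ldots,y_{n_k})\approx f_l(z_1,\ldots,z_{n_l})$; that is, $y_{i_k}$ and $z_{i_l}$ are different variables. Substitute $x_0$ for the variable $y_{i_k}$ and $x_1$ for all other variables. Both sides then give the same function $h\colon F^2\to C$. By~\eqref{eq:layer}, there are $p_i,q_i\in\{0,1\}^I$ with $p_{i,i}=0$ and $q_{i,i}=1$ such that
\[
t((x_{p_{i,j}})_{j\in I})=d_k\circ h(x_0,x_1)\qquad\text{and}\qquad t((x_{q_{i,j}})_{j\in I})=d_l\circ h(x_0,x_1)
\]
for all $x_0,x_1\in F$. On the finite image of $h$, the operations $d_k$ and $d_l$ agree with elements of $\Gr(\cC)$. The inverses of these elements serve as $u_i$ and $v_i$ in~\eqref{eq:ptaylor}.
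\end{proof}

\begin{lem}\label{lem:compact}
Let $\cC$ be a closed oligomorphic clone. Suppose that for every finite $F\subseteq C$ there are $s\in\cC$ and $\alpha\in\Gr(\cC)$ with $\alpha\circ s(x,y,x,z,y,z)=s(y,x,z,x,z,y)$ for all $x,y,z\in F$. Then $\cC$ satisfies $pL^2_3$.
\end{lem}
\begin{proof}
Let $h_1,h_2,\ldots$ be functions from a countable set to $C$. By oligomorphicity and diagonalisation, we can pass to a subsequence in which, for each $k$, the restrictions of $h_k,h_{k+1},\ldots$ to the first $k$ points lie in one orbit. We can then successively choose $\beta_k\in\Gr(\cC)$ so that the functions $\beta_k\circ h_k$ converge pointwise.

Let $F_1\subseteq F_2\subseteq\cdots$ be finite sets exhausting $C$, and apply this observation to operations $s_k$ given by the hypothesis for $F_k$. We obtain a limit $s\in\cC$. On $F_k^6$ it agrees with $\beta_l\circ s_l$ for all large $l$, so $s$ itself satisfies the hypothesis for every $F_k$, with some $\alpha_k\in\Gr(\cC)$. Apply the observation again to the pairs $(\alpha_k,\mathrm{id})$, viewed as functions on two disjoint copies of $C$. The limit $(u,v)$ of the pairs $(\beta_k\circ\alpha_k,\beta_k)$ consists of operations of $\cC$, and $u,v,s$ satisfy~\eqref{eq:psiggers}.
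\end{proof}

\begin{thm}\label{thm:pseudo}
Let $\cC$ be a closed oligomorphic core clone. Suppose that $\cC$ is locally pseudo-Taylor, or that on every finite set it satisfies some non-trivial set of h1 identities. Then $\cC$ satisfies the pseudo-Siggers identity $pL^2_3$, and hence $pL^2_4$.
\end{thm}
\begin{proof}
By Lemma~\ref{lem:h1}, the clone is locally pseudo-Taylor in either case. Let $F\subseteq C$ be finite and non-empty, and let $x,y,z\in C^{F^3}$ be the three projections $F^3\to F$. The relation
\[
\{(s(x,y,x,z,y,z),\,s(y,x,z,x,z,y))\;|\; s\in\cC \text{ is 6-ary}\}
\]
on $C^{F^3}$ is invariant, and letting $s$ range over the projections shows that $(x,y,z)$ is a triangle of it. By Lemma~\ref{lem:pseudoloop} it has a pseudo-loop, which is precisely the hypothesis of Lemma~\ref{lem:compact} for $F$.
\end{proof}

\section{Discussion}

\subsection{Finite algebras}
The clone of a finite idempotent algebra is a closed oligomorphic core with trivial group, so Theorem~\ref{thm:pseudo} contains Siggers' theorem. Lemma~\ref{lem:pseudoloop} also gives Bulatov's form~\cite{Bulatov} of the Hell--Ne\v{s}et\v{r}il theorem: a finite non-bipartite undirected graph preserved by an idempotent Taylor operation has a loop. Indeed, if the shortest odd closed walk had length $k\geq 3$, then the pairs joined by a walk of length $k-2$ would form an invariant relation with a triangle and no loop. A recent topological proof of this theorem is given in~\cite{MO}. We do not recover the pp-interpretations with parameters constructed in~\cite{Topo,BBKMP}.

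\subsection{Loop conditions of a fixed width}
The clique reduction of~\cite{GJP} has a consequence of independent interest for arbitrary algebras, which we have not needed. It too admits a short proof by substitution. The idea of using two-element sets is that of~\cite[Lemma~3.6]{GJP}; we only remove the auxiliary relations.

\begin{prop}[{\cite[Corollary~3.7]{GJP}}]
Every non-trivial loop condition of width $m\geq 2$ implies $L^m_{\max(4,m+1)}$.
\end{prop}
\begin{proof}
A non-trivial loop condition of width $m$ in at most $k$ variables implies $L^m_k$, by identifying and adding arguments. It therefore suffices to pass from $k+1$ variables to $k$ variables when $k\geq\max(4,m+1)$. Let an $n$-ary $f$ satisfy such a condition in $k+1$ variables. As $k\geq 4$, we can name the variables by distinct two-element subsets of $[k]$. Let $(P_{r,1},\ldots,P_{r,n})$, for $r\in[k-1]$, list the $m$ rows of the condition, with repetitions if necessary. For each $j$, the $k-1$ sets $[k]\setminus P_{r,j}$ have size $k-2$ and are not all equal. By Hall's marriage theorem, they have distinct representatives $c_{r,j}$. Put
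\begin{gather*}
g_r:=f(x_{c_{r,1}},\ldots,x_{c_{r,n}})\qquad\text{for } r\in[k-1]\;,\\
g_k:=f(x_{\min P_{r,1}},\ldots,x_{\min P_{r,n}})\;,\qquad g_{k+1}:=f(x_{\max P_{r,1}},\ldots,x_{\max P_{r,n}})\;.
\end{gather*}
By the loop condition, the last two operations do not depend on $r$. Consequently, any two of $g_1,\ldots,g_{k+1}$ can be written as $f$ applied to two lists of variables which differ in every position. Substitute $g_1,\ldots,g_{k+1}$ for the variables of the loop condition. In each column, choose two entries with different indices and write them in this way; write the other entries as $f$ applied to any suitable list. The result is a non-trivial loop condition of width $m$ for $f\star f$ in the variables $x_1,\ldots,x_k$.
\end{proof}

\end{document}
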